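# Extensive Dynamical Quantum Phase Transitions in the O(N) Model at Finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench from a state that breaks a continuous symmetry, the probability of returning to the ground-state manifold can become singular in time. For the O(N) model, such singularities were previously obtained at $N=\infty$ and reported to fade from the rate function as the inverse system size. We prove that for every finite $N\ge2$ there are kinks that survive the thermodynamic limit. For mass quenches from spin-wave states we sum the interaction to all orders and compute the kinks, both at weak coupling and for deep quenches at any coupling. The kinks are generically displaced from the zeros of the order parameter. For a second manifold, each kink can split into two continuous transitions, between which the dominant ground state rotates. Finally, we prove an extensive singularity for a quench from the exact interacting ground state, in which the field is coupled to a massive partner.

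## I. Introduction

Trapped ions and cold atoms can now be kept coherent long enough to observe phase transitions that take place during real-time evolution [1,2]. These experiments concern discrete symmetries or band topology. Superfluids and magnets instead break a continuous symmetry, so they have a continuum of ground states and gapless Goldstone modes. It is natural to ask whether dynamical transitions remain bulk effects under these conditions.

Weidinger, Heyl, Silva and Knap [3] addressed this question for the three-dimensional O(N) model at $N=\infty$. They found kinks in the return rate that are suppressed by $1/L$, where $L$ is the linear system size. They argued that two features should be generic, also at finite $N$: the kinks lie at the zeros of the order parameter, and only the ground states parallel and antiparallel to the initial one matter.

Here we work at finite $N$ and prove three results.

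1. For mass quenches from states that contain both the Goldstone modes and the massive amplitude mode, the kinks are extensive. We obtain their size in closed form.
2. Neither of the two proposed features holds in general. Interactions move the kinks away from the zeros of the order parameter, and intermediate ground states can dominate.
3. An extensive singularity also occurs when the initial state is built from the exact ground state of the quartic Hamiltonian.

Results 1 and 2 use Gaussian initial states, as does Ref. [3], and regularize the interaction at arbitrarily large fields. Result 3 needs neither simplification, but concerns a different quench.

Section II reviews earlier work and Sec. III defines the model. In Sec. IV we compute the overlaps, include the interaction, analyze the rate function, and then turn to the exact ground state. Section V lists what remains open.

## II. Dynamical criticality and the return probability

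One notion of dynamical criticality refers to the order parameter at late times. For the O(N) model it is well understood at large $N$ [4,5]. A second refers to nonanalyticities of the Loschmidt echo as a function of time [6]. For discrete symmetries the two are linked by the probability of returning to any of the ground states [7,8], although numerical studies also find cusps unrelated to zeros of the order parameter [9].

Echo singularities have further been studied for broken translation symmetry [10], in the spherical model [11], and through complex classical trajectories in mean-field magnets [12]. Cluster expansions exclude them at short times for product states [13]. We know of no proof of their occurrence in the O(N) model at finite $N$.

We adopt the definition of Ref. [3]. Label the ordered states $|n\rangle$ by unit vectors $n\in S^{N-1}$, with normalized measure $dn$. On a lattice with $V=L^d$ sites, set

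$$
\mathcal L(t)=\int dn'\,|\langle n'|e^{-iH_ft}|n\rangle|^2,\qquad 
\mathcal R_L(t)=-\frac{\log\mathcal L(t)}{NV}. \tag{1}
$$

A singularity is *extensive* if it remains in $\mathcal R_L$ as $L\to\infty$. Since $\mathcal L$ is exponentially small, approximations that are accurate for local observables need not control it. We therefore make no self-consistent approximation of the time evolution.

## III. The lattice O(N) model and its ordered states

On a periodic cubic lattice with $d\ge2$, consider

$$
H(r,u)=\sum_x\Big[\tfrac12\Pi_x^2+\tfrac r2\Phi_x^2+uU(\Phi_x)\Big]+\tfrac12\sum_{\langle xy\rangle}(\Phi_x-\Phi_y)^2,
\qquad U=\tfrac14|\Phi|^4e^{-|\Phi|^2/\Phi_c^2}. \tag{2}
$$

The fields have $N\ge2$ components, and $u=\lambda/6N$ in the notation of Ref. [3]. The large-field cutoff $\Phi_c$ is finite but arbitrary, except in Sec. IV E, where $\Phi_c=\infty$. We write $\epsilon_p^2=\sum_i4\sin^2(p_i/2)$ and $\omega_p^2=m^2+\epsilon_p^2$, and $\int_p$ for the Brillouin-zone average. The symbol $(\cdot,\cdot)$ is the bilinear product summed over sites and components.

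In Secs. IV A–D the final Hamiltonian is $H_f=H(m^2,u)$, and the ordered states are

$$
\langle\Phi|n\rangle\propto e^{-\frac12(\Phi-\phi_0n,\,\Omega_n(\Phi-\phi_0n))},\qquad 
\Omega_n(p)=\mu_p\,nn^T+\nu_p(1-nn^T). \tag{3}
$$

We consider two manifolds.

**(S) Spin-wave states:** $\mu_p=(\mu^2+\epsilon_p^2)^{1/2}$ and $\nu_p=(L^{-2}+\epsilon_p^2)^{1/2}$. These are the ground states of the quartic model $H(r_0,u_0)$ with $r_0<0$ in the harmonic approximation, where $\phi_0^2=|r_0|/u_0$ and $\mu^2=2|r_0|$. They contain $N-1$ Goldstone modes and the amplitude mode [14], whose mass $\mu$ does not vanish at large $N$. In Ref. [3] the longitudinal component is instead massless.

**(P) Product states:** $\mu_p=\nu_p=\mu$. With $b_x=\Phi_x+i\Pi_x/\mu$ one has $b_x|n\rangle=\phi_0n|n\rangle$. Hence these states are exact ground states of the local O(N)-invariant Hamiltonian

$$
\sum_{\langle xy\rangle}(b_x-b_y)^\dagger\!\cdot(b_x-b_y)+\sum_x(b_x^2-\phi_0^2)^\dagger(b_x^2-\phi_0^2).
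$$

At $u=0$ the order parameter is $\phi_0\cos mt$, with zeros at $t_\ell=(\ell+\frac12)\pi/m$. We fix $\delta\in(0,\pi/2)$ and an integer $\ell_{\max}$, and work in the time window

$$
\mathcal W=\{t:\ m|t-t_\ell|\le\pi/2-\delta\ \text{ for some }0\le\ell\le\ell_{\max}\}.
$$

This covers any fixed number of oscillations, except for small neighborhoods of the turning points.

## IV. Results

### A. Overlap with the time-evolved state

Let $z=n\cdot n'=\cos\theta$ and

$$
f_L(t,z)=-V^{-1}\log|\langle n'|e^{-iH_ft}|n\rangle|^2 .
$$

We begin with $u=0$. Time-ordered insertions of the field between $\langle n'|$ and $|n\rangle$ then obey Wick's theorem. Their mean $\varphi(s)$ is complex and uniform in space, and solves

$$
\ddot\varphi+m^2\varphi=0,\qquad \dot\varphi(0)=i\Omega_n(0)[\varphi(0)-\phi_0n],\qquad \dot\varphi(t)=-i\Omega_{n'}(0)[\varphi(t)-\phi_0n']. \tag{4}
$$

The covariance is the Green's function with the corresponding homogeneous boundary conditions. For $s\ge s'$,

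$$
C_p(s,s')=F_{n'}(t-s)\,\mathsf D_p^{-1}F_n(s'),\qquad F_n(s)=\cos\omega_ps+i\Omega_n\frac{\sin\omega_ps}{\omega_p}, \tag{5}
$$

$$
\mathsf D_p=(\Omega_n+\Omega_{n'})\cos\omega_pt+i\Big(\omega_p+\frac{\Omega_n\Omega_{n'}}{\omega_p}\Big)\sin\omega_pt .
$$

The Gaussian integral for the overlap gives

$$
f_L^{(0)}=\frac1V\sum_p\log\frac{|\det\mathsf D_p|}{\det2\Omega_n(p)}+\mu\phi_0\,\mathrm{Re}\,[2\phi_0-n\cdot\varphi(0)-n'\cdot\varphi(t)]. \tag{6}
$$

The matrix $\mathsf D_p$ is a multiple of $(\Omega_n-a)(\Omega_{n'}-a)+b$ with scalars $a,b$. In the plane of $n$ and $n'$, its determinant therefore depends on $z$ only through $\mathrm{tr}\,\Omega_n\Omega_{n'}=\mu_p^2+\nu_p^2-(\mu_p-\nu_p)^2(1-z^2)$. One finds

$$
\det\mathsf D_p=D_\nu^{N-2}\big[D_\mu D_\nu+(\mu_p-\nu_p)^2(1-z^2)\big], \tag{7}
$$

where $D_\mu=2\mu_p\cos\omega_pt+i(\omega_p+\mu_p^2/\omega_p)\sin\omega_pt$, and likewise for $D_\nu$.

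This determinant never vanishes in $\mathcal W$. Overlaps are at most one, so $|\det\mathsf D_p|\ge\det2\Omega_n(p)$, which is positive when $\nu_p>0$. The only remaining case is $p=0$, $L=\infty$ in (S). There Eq. (7) equals

$$
(im\sin mt)^{N-2}\big[(\mu\cos mt+im\sin mt)^2-\mu^2z^2\big],
$$

which is nonzero because $\sin mt\ne0$.

Consequently $f_L^{(0)}$ converges uniformly to

$$
f^{(0)}=f_{\rm fl}(t,z^2)+\phi_0^2\,g(t,z), \tag{8}
$$

where the fluctuation part $f_{\rm fl}$ is smooth and independent of $\phi_0$. For (S), solving Eq. (4) yields

$$
\varphi(s)=\mu\phi_0\frac{n\cos m(t-s)+n'\cos ms}{\mu(z+\cos mt)+im\sin mt},\qquad 
g=\frac{2\mu\,m^2\sin^2mt}{m^2\sin^2mt+\mu^2(z+\cos mt)^2}. \tag{9}
$$

Denote the values of this $g$ at $z=\pm1$ by $g_\pm(t)$. For (P), $f_{\rm fl}$ is independent of $z$, and with $\tilde s=m(s-t/2)$,

$$
\varphi=\frac{\phi_0}2\big[(n+n')\alpha\cos\tilde s-(n-n')\beta\sin\tilde s\big],\qquad g=\frac{1+z}2g_++\frac{1-z}2g_-, \tag{10}
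$$

$$
\alpha=\frac{\mu}{\mu\cos\frac{mt}2+im\sin\frac{mt}2},\qquad \beta=\frac{\mu}{\mu\sin\frac{mt}2-im\cos\frac{mt}2}.
$$

At $z=\pm1$ the two manifolds have the same $\varphi$. The branches $g_\pm$ cross in $\mathcal W$ only at the times $t_\ell$, where

$$
\dot g_+=-\dot g_-=(-1)^\ell\frac{4\mu^3m^3}{(\mu^2+m^2)^2}. \tag{11}
$$

The amplitude mass is essential. If all components are massless, as in Ref. [3], Eq. (10) applies with $\mu\sim1/L$ and gives $g_\pm=2\mu+O(L^{-3})$. For free evolution there is then no kink even at relative order $1/L$. The difference from Ref. [3] is that Eq. (6) retains the momentum and the squeezing of the longitudinal zero mode.

### B. Return probability in the interacting theory

Write $U(\Phi)=\int dk\,\hat U(k)e^{ik\cdot\Phi}$, where $\hat U$ is a polynomial times a Gaussian. Following a classical device [15], we read the Dyson series as the partition function of a gas. The amplitude divided by its value at $u=0$ is

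$$
Z=\sum_{j\ge0}\frac{(-iu)^j}{j!}\prod_{a=1}^j\Big[\sum_{x_a}\int_0^t\!ds_a\!\int\! dk_a\,\hat U(k_a)e^{ik_a\cdot\varphi(s_a)}\Big]e^{-\frac12\sum_{a,b}v_{ab}}, \tag{12}
$$

with $v_{ab}=k_a\cdot C(x_a-x_b;s_a,s_b)k_b$. The series converges in finite volume because $U$ is bounded. Two properties make its logarithm converge uniformly in $L$.

**Summability.** The covariance is absolutely summable despite the Goldstone modes. To see this, write

$$
\nu_p=(2d+L^{-2})^{1/2}\Big[1-\frac{2\sum_i\cos p_i}{2d+L^{-2}}\Big]^{1/2}.
$$

The binomial coefficients of the square root are absolutely summable. Hence $\nu_p$ belongs to the Banach algebra of absolutely convergent Fourier series, and converges there to $\epsilon_p$ as $L\to\infty$. All other factors in $F_n$ and $\mathsf D_p$ belong to this algebra as well.

By Wiener's lemma, an element without zeros has an inverse in the algebra. This applies to $\det\mathsf D_p$, and inversion is a smooth operation. The kernel on the torus is the periodization of the resulting kernel on $\mathbb Z^d$. Thus, for large $L$,

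$$
\sup_{s,s'}\sum_x\|C(x;s,s')\|\le c_0 . \tag{13}
$$

Derivatives of order $r$ in $(mt,\theta)$, taken at fixed $s/t$ and $s'/t$, are bounded by $C_rc_0$. Here and below, $C$ and $C_r$ without arguments denote constants independent of $L$.

**Stability.** For every subset $A$ of particles,

$$
\mathrm{Re}\sum_{a,b\in A}v_{ab}\ge0. \tag{14}
$$

Indeed, a product of the operators $e^{ik_a\cdot\Phi_{x_a}(s_a)}$ is a single phase-space displacement, up to a phase. So $\exp(-\mathrm{Re}\sum v_{ab})$ is the factor by which this displacement changes the squared overlap of two centered Gaussian states. That squared overlap is a convolution of centered Gaussian Wigner functions, and is largest at zero displacement.

We now use the Brydges–Kennedy formula [16], valid for complex $v_{ab}$:

$$
e^{-\sum_{a<b}v_{ab}}=\sum_{\text{forests }F}\ \prod_{(ab)\in F}\Big[-v_{ab}\int_0^1dy_{ab}\Big]\,e^{-\sum_{a<b}y^F_{ab}v_{ab}} .
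$$

Here $y^F_{ab}$ is the smallest $y$ on the path from $a$ to $b$, and is zero if there is no path. The formula factorizes over trees. Hence $\log Z=V\sum_{j\ge1}B_j$, where $VB_j$ is the $j$th term of Eq. (12) with only spanning trees kept.

With $y^F_{aa}=1$, the matrix $y^F$ is the average over $y\in[0,1]$ of the indicator that $a$ and $b$ are joined by links larger than $y$. Each such indicator is block diagonal, with blocks of ones. By Eq. (14), the interpolated exponential, including the diagonal terms, has modulus at most one.

Summing the positions along the tree gives $c_0^{j-1}$. For $j\ge2$, Cayley's formula gives

$$
\sum_T\prod_{(ab)\in T}|k_a||k_b|=\Big(\sum_a|k_a|\Big)^{j-2}\prod_a|k_a|\le(j-2)!\prod_a|k_a|e^{|k_a|}.
$$

Taking $r$ derivatives costs at most a factor $C_rj^r(1+\sum_a|k_a|)^{2r}$, and the last power is bounded by a constant times $\prod_ae^{|k_a|}$. Therefore

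$$
|\partial^rB_j|\le C_r\,j^r(utK)^jc_0^{\,j-1},\qquad K=\int dk\,|\hat U(k)|\,|k|\,e^{(2+\sup|\varphi|)|k|}. \tag{15}
$$

If $utKc_0<1/2$ throughout $\mathcal W$, the series and all its derivatives converge uniformly in $L$. Each $B_j$ has a limit as $L\to\infty$, because the covariance converges in the summable norm. Hence $f_L$ converges uniformly to

$$
f=f^{(0)}-2\,\mathrm{Re}\sum_{j\ge1}B_j .
$$

The function $f$ is even and periodic in $\theta$. Its cosine series is a Chebyshev series in $z$, and the Chebyshev polynomials obey $|T_l^{(r)}|\le l^{2r}$ on $[-1,1]$. The derivative bounds in $\theta$ therefore imply bounds of the same order in $z$.

Finally, $\mathcal L\propto\int_0^\pi d\theta\,\sin^{N-2}\!\theta\;e^{-Vf_L}$, so Laplace's method gives

$$
\mathcal R(t)\equiv\lim_{L\to\infty}\mathcal R_L(t)=\frac1N\min_{|z|\le1}f(t,z). \tag{16}
$$

### C. Rate function

We evaluate Eq. (16) for the spin-wave states in two regimes.

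**Weak coupling.** Fix $m$. On the half-interval $z\cos mt\ge0$, Eq. (9) gives $\partial g/\partial|z|\le-c|z|$ with $c>0$, whereas $|\partial_zf_{\rm fl}|\le C|z|$. If $\phi_0$ exceeds a threshold $\phi_*$, then $f^{(0)}$ decreases strictly with $|z|$ on this half-interval and has nonzero slope at its end. The threshold is independent of $N$, by Eq. (7).

On the other half-interval, $f^{(0)}(t,z)>f^{(0)}(t,-z)$ unless $z\cos mt=0$. Thus all global minima lie at $z=\pm1$ and have nonzero slope. By compactness, the minima stay at the endpoints under any perturbation that is small together with its first derivative. Since $f-f^{(0)}=O(u)$ with all derivatives, this applies for small $u$. Moreover,

$$
f(t,1)-f(t,-1)=\phi_0^2(g_+-g_-)+O(u),
$$

which by Eq. (11) has exactly one simple zero near each $t_\ell$.

**Deep quench.** Now fix any $u$ and let $m\to\infty$ at fixed $mt$. Then $\mathsf D_p=im\sin mt+O(1)$, so that $t$, $c_0$ and $\varphi$ are all $O(1/m)$. The expansion converges, and Eq. (15) gives $\sum_{j\ge2}B_j=O(m^{-3})$. The first term is

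$$
B_1=-iu\int_0^tds\int dk\,\hat U(k)\,e^{ik\cdot\varphi-\frac12k\cdot C(0;s,s)k}. \tag{17}
$$

Since $U$ vanishes to fourth order at the origin, the constant and linear terms in the expansion of the exponential integrate to zero. Hence $B_1=O(m^{-3})$ as well. Expanding Eqs. (7) and (9), we obtain

$$
f=f_*(t)+\frac{Jz^2-2\mu^3\phi_0^2(z+\cos mt)^2}{m^2\sin^2mt}+O(m^{-3}),\qquad J=\int_p(\mu_p-\epsilon_p)^2<\mu^2 . \tag{18}
$$

The function $f_*$ is smooth and independent of $z$, and the error bound also holds for derivatives in $(mt,z)$.

If $2\mu\phi_0^2\ge1$, then $f$ is strictly concave in $z$ for large $m$, so its minimum lies at an endpoint. The difference of the endpoint values is $-8\mu^3\phi_0^2\cos mt/(m\sin mt)^2+O(m^{-3})$. It again has one simple zero near each $t_\ell$. We have proved the following.

**Result 1 (extensive kinks).** *Take the manifold (S) with any $N\ge2$, $d\ge2$ and $\Phi_c<\infty$. Assume either*

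- *(a) $m$ is arbitrary, $\phi_0>\phi_*$, and $u$ is sufficiently small; or*
- *(b) $u$ is arbitrary, $2\mu\phi_0^2\ge1$, and $m$ is sufficiently large.*

*Then $\mathcal R=\lim_L\mathcal R_L$ exists on $\mathcal W$. It is smooth except for one kink at a time $T_\ell$ near each $t_\ell$, where*

$$
\dot{\mathcal R}(T_\ell^+)-\dot{\mathcal R}(T_\ell^-)=-\frac{8\phi_0^2}{N}\,\frac{\mu^3m^3}{(\mu^2+m^2)^2}\,(1+\eta). \tag{19}
$$

*Both $\eta$ and $m(T_\ell-t_\ell)$ are $O(u)$ in case (a) and $O(1/m)$ in case (b).*

Case (b) includes $u=u_0$, the pure mass quench considered in Ref. [3]. The jump (19) contains no factor $1/L$, and since $\phi_0^2\propto N$, its leading term is not suppressed by $1/N$.

### D. Position and order of the singularities

At weak coupling, $f=f^{(0)}+uf^{(1)}+O(u^2)$ with $uf^{(1)}=-2\,\mathrm{Re}\,B_1$. As $\Phi_c\to\infty$, the $k$ integral in Eq. (17) converges, with all derivatives, to the Wick expansion of $|\Phi|^4/4$. Thus

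$$
f^{(1)}\to-\tfrac12\,\mathrm{Im}\int_0^t(\varphi\cdot\varphi)^2ds+(\text{quadratic in }\varphi)+(\text{independent of }\varphi).
$$

Put $\tan\gamma=m/\mu$ and $\sigma=(-1)^\ell$. At $t=t_\ell$, Eq. (10) gives

$$
\alpha^2=\overline{\beta^2}=2\cos^2\!\gamma\;e^{-2i\sigma\gamma},\qquad 
\varphi\cdot\varphi=\tfrac12\phi_0^2\big[(1+z)\alpha^2\cos^2\tilde s+(1-z)\beta^2\sin^2\tilde s\big].
$$

The time integrals of $\cos^4\tilde s$ and $\sin^4\tilde s$ are $3t_\ell/8\pm\sigma/2m$, and $\alpha^2\beta^2$ is real. The quartic term of $f^{(1)}$ is therefore

$$
\frac\kappa2\Big(1+z^2+\frac32\sigma mt_\ell z\Big),\qquad \kappa=\frac{\phi_0^4}{m}\cos^4\!\gamma\,\sin4\gamma . \tag{20}
$$

This holds for all $z$ in (P), and for $z=\pm1$ in (S).

**Position of the kink.** For (S), the covariance is the same at $z=1$ and $z=-1$. The remaining terms of $f^{(1)}$ thus contribute only $O(\phi_0^2)$ to the difference of the two branches. Equations (11) and (20) then give, to first order in $u$ and for large $\phi_0$,

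$$
T_\ell-t_\ell=-u\Big[\frac{3t_\ell\phi_0^2}{4m^2}\cos^2\!\gamma\cos2\gamma+O(1)\Big]. \tag{21}
$$

The order parameter obeys $\ddot\phi+m^2\phi=-u\langle n\cdot\nabla U(\Phi_x(t))\rangle$. Replacing the expectation value by its free value changes the right-hand side by $O(u^2)$, uniformly in $L$. This follows from Duhamel's formula and the summable bound for free fields,

$$
\big\|[e^{ik\cdot\Phi_y},e^{ik'\cdot\Phi_x(s)}]\big\|\le|k||k'|\,\big|(\omega^{-1}\sin\omega s)_{xy}\big| .
$$

As $\Phi_c\to\infty$, the free expectation value tends to $\phi_0^3\cos^3mt+O(\phi_0)$, since the local variance is finite for $d\ge2$. Integrating the equation of motion, we find the zero of $\phi$ at

$$
T_\ell^\phi-t_\ell=-u\Big[\frac{3t_\ell\phi_0^2}{8m^2}+O(1)\Big]. \tag{22}
$$

**Order of the transition.** For (P), $f^{(0)}$ is affine in $z$, and so are the nonquartic terms of $f^{(1)}$. Away from the times $t_\ell$ we have $\partial_zf\ne0$, and a single endpoint dominates. Near $t_\ell$,

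$$
\partial_z^2f=u[\kappa+o(1)],\qquad \partial_t\partial_zf=\sigma v+o(1),\qquad v=\phi_0^2m\mu\sin^22\gamma .
$$

The errors are small when $\Phi_c$ is large, $u$ is then small, and $t$ is close to $t_\ell$.

For $m>\mu$ we have $\kappa<0$. Then $f$ is concave in $z$ and the minimizer jumps between the endpoints.

For $m<\mu$ we have $\kappa>0$, and $f$ is strictly convex. The minimizer is interior between the two times at which $\partial_zf(t,\pm1)=0$. These times are separated by $2u\kappa/v$ to leading order. Between them, $N\ddot{\mathcal R}=\partial_t^2f-(\partial_t\partial_zf)^2/\partial_z^2f$, while outside the last term is absent. The first derivative $N\dot{\mathcal R}=\partial_tf$ is continuous throughout.

**Result 2 (displacement and splitting).**

*(i) In case (a) of Result 1, as $\phi_0\to\infty$,*

$$
\lim_{\Phi_c\to\infty}\lim_{u\to0}\frac{T_\ell-T_\ell^\phi}{u}=\frac{3t_\ell\phi_0^2}{8m^2}\big(1-2\cos^2\!\gamma\cos2\gamma\big)+O(1).
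$$

*The leading term vanishes for only one value of $m/\mu$.*

*(ii) Take the manifold (P) with any $N\ge2$, $\phi_0>0$ and $m\ne\mu$. Let $\Phi_c$ be sufficiently large and then $u>0$ sufficiently small. For $m>\mu$, $\mathcal R$ has one kink near each $t_\ell$. For $m<\mu$, it has instead two continuous transitions, separated to leading order by*

$$
2u\phi_0^2m^{-3}\cos^2\!\gamma\cos2\gamma .
$$

*At each of them $\dot{\mathcal R}$ is continuous and $\ddot{\mathcal R}$ jumps by $v^2/(Nu\kappa)$ in magnitude, to leading order. Between them the dominant ground state rotates continuously from $\pm n$ to $\mp n$.*

The splitting resembles the spin-flop phase of an antiferromagnet. It requires a continuum of ground states.

### E. Quench from the exact ground state

Rate functions probe the tails of the wave function, so one may suspect that Result 1 is an artifact of Gaussian states. We now prove an extensive singularity without that approximation.

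Let $d\ge3$, $L$ be even, $\Phi_c=\infty$, $u>0$ and $r_0=-u\phi_0^2$. Let $\Psi>0$ be the ground state of $H(r_0,u)$, with energy $E_0$. It is unique and O(N) invariant.

As ordered states we admit any O(N)-covariant family $|n\rangle$ whose average $\int dn\,|n\rangle$ is a nonzero multiple of $\Psi$. This includes the usual superpositions of $\Psi$ with its tower of states [17]. An explicit example is

$$
\langle\Phi|n\rangle\propto\Psi(\Phi)\,\frac{e^{n\cdot\sum_x\Phi_x/L}}{\int dn'\,e^{n'\cdot\sum_x\Phi_x/L}},
$$

whose energy density exceeds $E_0/V$ by at most $2/L^2$.

We add a second $N$-component field $X$, with momentum $P$. It starts in the vacuum $\Psi_m$ of $H(m^2,0)$, and this factor is understood in $|n\rangle$ and $|n'\rangle$. The quench makes $\Phi$ massive and free, and couples the two fields:

$$
H_f=H(m^2,0)[\Phi]+H(m^2,0)[X]+\Delta\sum_x(\Phi_x\cdot P_x-X_x\cdot\Pi_x),\qquad 0<\Delta<m. \tag{23}
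$$

This Hamiltonian is local and O(N) invariant. Its frequencies are $\omega_p\pm\Delta$, so its ground state is symmetric and gapped. For real initial wave functions, $\phi(t)=\phi(0)\cos mt\cos\Delta t$. We consider a zero crossing $t_c$ with $\cos\Delta t_c=0$ and $\cos mt_c\ne0$.

**Reduction to a positive measure.** Taking the vacuum expectation value of $e^{-iH_ft}$ in $X$ leaves an operator $\Gamma(t)$ on $\Phi$. Up to a phase, which we drop, it multiplies each quantum of momentum $p$ by $\zeta_p=e^{-i\omega_pt}\cos\Delta t$. In particular, $\Gamma(t_c)=|\Psi_m\rangle\langle\Psi_m|$.

Let $G(t)=\langle\Psi|\Gamma(t)|\Psi\rangle$. Since $\Gamma$ is O(N) invariant, the average of $\langle n'|\Gamma|n\rangle$ over $n'$ is a fixed multiple of $G$. Apply the Cauchy–Schwarz inequality to this average. It is an equality at $t_c$, where the matrix element does not depend on $n'$. Therefore

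$$
\frac{\mathcal L(t)}{\mathcal L(t_c)}\ge\Big|\frac{G(t)}{G(t_c)}\Big|^2. \tag{24}
$$

Let $q$ and $q'$ be independent fields, each distributed with density proportional to $\Psi\Psi_m$, and let $\mathbb E$ be the expectation. Mehler's formula gives

$$
\frac{G(t)}{G(t_c)}=\prod_p(1-\zeta_p^2)^{-N/2}\;\mathbb E\exp\Big[2\Big(q,\tfrac{\omega\zeta}{1-\zeta^2}q'\Big)-\Big(q,\tfrac{\omega\zeta^2}{1-\zeta^2}q\Big)-\Big(q',\tfrac{\omega\zeta^2}{1-\zeta^2}q'\Big)\Big]. \tag{25}
$$

We need three properties of this measure.

**Infrared bound.** For real $h$ with $\sum_xh_x=0$,

$$
\mathbb E\,e^{(h,q)}\le e^{\frac12(h,(\omega-m)^{-1}h)}. \tag{26}
$$

The field $q$ is the time-zero value of a Euclidean path governed by $H(r_0,u)$ for $\tau<0$ and by $H(m^2,0)$ for $\tau>0$. Regarding each path $\Phi_x(\cdot)$ as a spin, we have a nearest-neighbor ferromagnet on an even torus.

Gaussian domination [18,19] holds for such models with an arbitrary single-site measure, and is preserved when the time interval is sent to infinity. It states that for sources with $\sum_xj_x(\tau)=0$,

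$$
\mathbb E\,e^{\int d\tau\,(j,\Phi)}\le e^{\frac12\int d\tau\,(j,\epsilon^{-2}j)} .
$$

Choose $j=e^{-m\tau}(\omega+m)h$ for $\tau>0$, and zero otherwise. For $\tau>0$ the path is the Ornstein–Uhlenbeck process $d\Phi=-\omega\Phi\,d\tau+dW$. Hence $\int(j,\Phi)\,d\tau$ equals $(h,q)$ plus an independent Gaussian variable of variance $(h,h)/2m$. Equation (26) follows from

$$
\frac{(\omega+m)^2}{2m\epsilon^2}-\frac1{2m}=\frac1{\omega-m}.
$$

**Moment bound.** For $0\le a\le m/4$,

$$
\mathbb E\,e^{a(q,q)}\le e^{CaV},\qquad \mathbb E|q_x|^4\le C. \tag{27}
$$

Let $\chi=\Psi_me^{a(q,q)}$. The identity $\langle\Psi|H|\chi\rangle=E_0\langle\Psi|\chi\rangle$ says that $E_0$ is the mean of $H\chi/\chi$ under the weight $\Psi\chi$. Explicit differentiation gives

$$
H\chi/\chi\ge\sum_x\Big(\frac u4|q_x|^4-C|q_x|^2\Big),
$$

and $E_0\le CV$. The second and fourth moments of $q_x$ under $\Psi\chi$ are therefore bounded. Integrating the second moment over $a$ proves Eq. (27).

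**Long-range order.** Let $E_m$ be the energy of $\Psi_m$, and put $Y=\mathbb E|q_x|^2$. The same identity at $a=0$, with $\mathbb E|q_x|^4\ge Y^2$, gives

$$
\frac{4(E_0-E_m)}{uV}\ge Y^2-2\Big(\phi_0^2+\frac{m^2}u\Big)Y .
$$

Let $c_m=V^{-1}\sum_p1/2\omega_p$. As a trial state, take $\Psi_m$ displaced by a constant vector of squared length $\phi_0^2-(N+2)c_m$. It shows that the left-hand side is at most $-\phi_0^4+4\phi_0^2c_m$. Thus $(Y-\phi_0^2)^2\le2m^2Y/u+4\phi_0^2c_m$, and hence

$$
Y\ge\phi_0^2-\phi_0\sqrt{2m^2/u+4c_m}.
$$

Set $M=V^{-1}\sum_xq_x$ and $I=\int_p(\omega_p-m)^{-1}$. This integral is finite for $d\ge3$, and $\lim_L2c_m\le I$. By Eq. (26), the nonzero modes contribute at most $NI+o(1)$ to $Y$. Consequently

$$
\liminf_{L\to\infty}\mathbb E|M|^2\ \ge\ M_*^2\equiv\phi_0^2-\phi_0\sqrt{2m^2/u+2I}-NI . \tag{28}
$$

We assume $M_*^2>0$, which also ensures that the trial displacement is real. With $u=\lambda/6N$, this holds once $|r_0|$ exceeds a threshold independent of $N$. In that range $M_*^2$ is of order $N$.

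**Growth of the amplitude.** Define

$$
w=(t-t_c)e^{-imt_c},\qquad h_L(w)=V^{-1}\log|G(t)/G(t_c)| .
$$

This function is subharmonic in a disc of complex $w$ whose radius is independent of $L$. Up to a sign that is removed by $q'\to-q'$, the total exponent in Eq. (25) is

$$
2w\Delta\,\big(q,\omega e^{-i(\omega-m)t_c}q'\big)+O(|w|^2)\big[V+(q,q)+(q',q')\big].
$$

We claim that, in a possibly smaller disc and for real $y$ and $\xi$,

$$
h_L(w)\le C|w|,\qquad h_L(iy)\le Cy^2,\qquad \liminf_{L\to\infty}Vh_L(\xi/V)\ge a|\xi|-C_a , \tag{29}
$$

where $a$ is any number below $a_*=2m\Delta M_*^2$.

The first bound follows from Eq. (27).

For $w=iy$, the real part of the leading term involves the operator $\omega\sin[(\omega-m)t_c]$, which is $O(\omega-m)$. Separate the remainder by the Cauchy–Schwarz inequality. Then apply Eq. (26) to $q$ and Eq. (27) to $q'$. This gives the second bound.

For $w=\xi/V$, Eq. (26) shows that the nonzero modes contribute $O(V^{-1/2})$ to the leading term, in root mean square. Equation (27) controls the remainder and gives uniform integrability. Hence

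$$
G(t)/G(t_c)-\mathbb E\,e^{2m\Delta\xi\,M\cdot M'}\to0 .
$$

By Eq. (28) and the fourth-moment bound, $|M|^2$ exceeds any given number below $M_*^2$ with probability bounded away from zero. The directions of $M$ and $M'$ are uniform and independent of the moduli and of each other. This gives the third bound.

**From times of order $1/V$ to finite times.** The growth in Eq. (29) is established only on a microscopic scale. A Phragmén–Lindelöf argument transfers it to finite real times.

Because $\cos mt_c\ne0$, one half of the real time axis is a ray inside $\mathrm{Re}\,w>0$. On this ray, let $h(w)=\limsup h_L(w')$ as $L\to\infty$ and $w'\to w$ along the ray. Suppose that

$$
h(w)\le b\,\mathrm{Re}\,w\quad\text{for }0<|w|\le\rho_0,\qquad\text{with }0\le b<a_* .
$$

By compactness, and by the first bound in Eq. (29) near the origin, $h_L\le b\,\mathrm{Re}\,w+\eta_L$ on this segment, with $\eta_L\to0$.

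The ray cuts the half-disc into two sectors, each with opening less than $\pi$. Choose $e\in(1,2)$ such that $e$ times either opening is still less than $\pi$. In a sector bisected by the unit complex number $w_*$, the harmonic function $\mathrm{Re}\,(w/w_*)^e$ is at least a positive constant times $|w|^e$. The maximum principle in each sector and Eq. (29) then give

$$
h_L(w)\le b\,\mathrm{Re}\,w+C'|w|^e+\eta_L
$$

on the whole half-disc.

On the imaginary axis, $\mathrm{Re}\,w^e=|w|^e\cos(e\pi/2)$ is negative. For a large constant $A$, the subharmonic function

$$
h_L-b\,\mathrm{Re}\,w+A\,\mathrm{Re}\,w^e
$$

is therefore nonpositive there. On the semicircle of radius $\rho\le\rho_0$ it is at most $(C'+A)\rho^e+\eta_L$. The harmonic measure of that semicircle, seen from a real point $w$, is $\frac4\pi\arctan(w/\rho)$. Hence, for $0<w<\rho$,

$$
h_L(w)\le bw+\frac{4w}\pi\Big[(C'+A)\rho^{e-1}+\frac{\eta_L}\rho\Big].
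$$

Put $w=\xi/V$, let $L\to\infty$, and then let $\rho\to0$. We obtain $\limsup_LVh_L(\xi/V)\le b\xi$, which contradicts Eq. (29) for large $\xi$.

The opposite ray is treated in the same way with $w\to-w$. Since $|\mathrm{Re}\,w|=|t-t_c||\cos mt_c|$ for real $t$, Eq. (24) yields the following.

**Result 3 (exact ground state).** *Let $N\ge2$, $d\ge3$ and $M_*^2>0$. Along any sequence of even $L$, define*

$$
\delta\mathcal R(s)=\liminf_{L\to\infty,\ s'\to s}\big[\mathcal R_L(t_c+s')-\mathcal R_L(t_c)\big].
$$

*Then, for the quench (23) and on each side of $t_c$,*

$$
\liminf_{s\to0^\pm}\frac{\delta\mathcal R(s)}{|s|}\le-\frac{4m\Delta M_*^2}{N}\,|\cos mt_c|<0 . \tag{30}
$$

*In particular, no locally uniform limit of $\mathcal R_L$ is differentiable at $t_c$. If such a limit has one-sided derivatives, its slope drops by at least $8m\Delta M_*^2|\cos mt_c|/N$.*

The condition on $M_*$ is explicit, and no expansion in the coupling or in $1/N$ has been used.

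## V. Conclusion and outlook

Goldstone modes do not reduce dynamical quantum phase transitions to surface effects. With a massive amplitude mode, the O(N) model has extensive kinks at every finite $N$, and they persist when the interaction is summed to all orders. An extensive singularity also occurs for the exact ground state. The continuous symmetry has a different consequence: it allows the dominant ground state to rotate, which can turn one kink into two continuous transitions.

Several questions remain. The thresholds in Results 1 and 2 depend on $\Phi_c$ and $N$, and our expansion does not reach the dynamical critical point of the steady state. The coefficient in Eq. (19) belongs to the spin-wave states and may differ for the exact ground state. In Result 3 we have bounded the singularity without proving that the thermodynamic limit is unique, and the proof uses the partner field to obtain a positive measure at $t_c$. A treatment of the single-field mass quench that combines the exact ground state with the unregularized quartic evolution is still missing.
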